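\documentclass[a4paper,10pt]{article}
\usepackage{cite,amsmath,amsfonts,amsthm,fullpage}
\newcommand{\Pf}{\mathop\mathrm{Pf}\nolimits}
\newcommand{\Res}{\mathop\mathrm{Res}\nolimits}
\newcommand{\DP}{\mathop\mathrm{DP}\nolimits}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title{A linear duality for BKP $\tau$-functions:\\
rational solutions, solitons and the KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nimmo and Orlov showed that a BKP $\tau$-function of hypergeometric type,
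with one set of times fixed at $(1,0,0,\dots)$, is a soliton
$\tau$-function of a dual BKP hierarchy with integer momenta. We show that
this relation comes from an invertible linear map which acts on all formal
BKP $\tau$-functions. The map exists at every non-zero point with finitely
many non-zero times, and it sends rational solutions to solitons whose
momenta are the roots of explicit polynomials. A similar map exists for
every additional symmetry of positive order. We deduce that every KdV
$\tau$-function, solitonic or not, is dual to a homogeneous two-component
BKP $\tau$-function, and conversely. We also show that every BKP, KdV or
Toda soliton $\tau$-function with $N$ arbitrary momenta is a terminating
hypergeometric series with parts at most $4N^2$. For BKP solitons the order
$N^2$ is optimal.
\end{abstract}

\section{Introduction}

The BKP hierarchy of Date, Jimbo, Kashiwara and Miwa \cite{DJKM} has two
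classical families of solutions. The $\tau$-functions of solitons are finite
sums of exponentials. Polynomial $\tau$-functions give rational solutions,
and the basic examples are the Schur $Q$-functions \cite{You,Nimmo}.

The BKP $\tau$-functions of hypergeometric type \cite{O1} are the series
\begin{equation}\label{hyp}
\tau_S(\bt,\xi,\bt^*)=\sum_{\lambda\in\DP_S}2^{-\ell(\lambda)}
e^{\xi_{\lambda_1}+\dots+\xi_{\lambda_{\ell(\lambda)}}}
Q_\lambda(\bt)Q_\lambda(\bt^*).
\end{equation}
Here $S$ is a set of positive integers, $\DP_S$ is the set of strict
partitions with parts in $S$, and the $\xi_m$ are parameters. For finite $S$
the series is a polynomial in the times $\bt$ and $\bt^*$.

Nimmo and Orlov \cite{NO} studied \eqref{hyp} as a function of $\xi$. At
$\bt^*=\bt_\infty=(1,0,0,\dots)$ it is a soliton $\tau$-function of a
second, dual, BKP hierarchy, with momenta $m\in S$. At
$\bt=\bt^*=\bt_\infty$ it is a KdV soliton $\tau$-function. A $q$-analogue
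of $\bt_\infty$ gives Toda solitons with momenta $q^m$.

Soliton forms of other sums over strict partitions at $\bt_\infty$ were
given in \cite{HLO}. The KdV solitons were applied to spin Hurwitz numbers
in \cite{MMNO}, where one also finds factorization formulae for $Q_\lambda$
at points with a single non-zero time. The KP version is due to Orlov
\cite{O2}. He treats four families of points $\bt^*$, together with dilated
versions for which the dual hierarchy has several components. He notes that
he could not extend the results to other $\bt^*$, nor to double series of
general type.

These results are restricted in three ways: the point $\bt^*$ is special,
the $\tau$-function is special, and the momenta lie on a lattice. The purpose
of this paper is to remove these restrictions for the BKP hierarchy.

Let $\ba\ne0$ be any point with finitely many non-zero times, and put
$V(z)=\sum_k ka_kz^k$. We construct an invertible linear map $\cD$ on formal
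power series at $\ba$ which permutes the BKP $\tau$-functions and turns the
flows in $\xi$ into ordinary BKP flows (Theorem~\ref{T2}). For generic $\ba$
it acts by
\begin{equation}\label{intro}
\cD:\ Q_\lambda(\ba+\bs)\longmapsto
\sum_{V(p_1)=\lambda_1}\cdots\sum_{V(p_n)=\lambda_n}\
\prod_{i<j}\frac{p_i-p_j}{p_i+p_j}\ \prod_{i=1}^n c(p_i)\,e^{\sum_k s_kp_i^k},
\end{equation}
with explicit weights $c(p)$. The dual hierarchy is always the
one-component BKP hierarchy, and the duality of \cite{NO} is the case
$V(z)=z$. Theorem~\ref{T1} gives a dual hierarchy for a general additional
symmetry.

Theorem~\ref{T3} turns the KdV result of \cite{NO} into a bijection. Apart
from a sequence of free constants, the homogeneous two-component BKP
$\tau$-functions at $(\bt_\infty,\bt_\infty)$ correspond to \emph{all}
formal KdV $\tau$-functions. Theorem~\ref{T4} is a converse for rational
solutions: every multi-soliton $\tau$-function of the three types considered
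in \cite{NO}, with arbitrary momenta, is a finite series \eqref{hyp}.

Several of our tools come from earlier work. Changing the basis of a space of
Laurent series so as to bring an operator to a normal form is familiar from
the dressing operators of \cite{OP} and the Fourier duality of \cite{LS}.
For the KP hierarchy, the additional symmetries which are point
transformations were integrated in \cite{OW}. At $\bt_\infty$ the transpose
of $\cD$ is essentially Ivanov's passage from $Q$-functions to factorial
$Q$-functions \cite{Iv}, which are known to solve the BKP hierarchy
\cite{Roz}. It is also known that KdV is a reduction of the two-component
BKP hierarchy, see \cite[Section 5.4]{MMNO}, \cite{Wu} and the related
result \cite{Al}. We include the short proof of the form that we need.

All sequences of times have odd indices, $\bt=(t_1,t_3,\dots)$, and
$\theta(z,\bt)=\sum_kt_kz^k$. Our $Q_\lambda(\bt)$ is written
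$Q_\lambda(\frac12\bt_o)$ in \cite{NO}. The symbol $[z^n]$ extracts the
coefficient of $z^n$. A \emph{point of degree $d$} is a sequence $\ba$ with
$a_d\neq0$ and $a_k=0$ for $k>d$.

\section{BKP $\tau$-functions and their symmetries}

This section fixes notation and recalls standard facts from
\cite{DJKM,You} and \cite[III.8]{Mac}.

\subsection{$Q$-functions and neutral fermions}

Put
\[
\Delta(z_1,\dots,z_n)=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j},\qquad
E(z_1,\dots,z_n;\bt)=\Delta(z_1,\dots,z_n)\prod_{i=1}^ne^{\theta(z_i,\bt)}.
\]
When coefficients are extracted, $\Delta$ is expanded in the region
$|z_1|>\dots>|z_n|$. For integers $m,n$ and a strict partition
$\lambda=(\lambda_1,\dots,\lambda_\ell)$ let
\[
q_m=[z^m]E(z;\bt),\qquad q_{m,n}=[z^mw^n]E(z,w;\bt),\qquad
Q_\lambda=[z_1^{\lambda_1}\cdots z_\ell^{\lambda_\ell}]E(z_1,\dots,z_\ell;\bt).
\]
Then $q_{m,0}=q_m$, and $q_{m,n}=-q_{n,m}$ for $m,n>0$. Schur's identities
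are
\begin{equation}\label{pf}
Q_\lambda=\Pf(q_{\lambda_i,\lambda_j})_{i<j},\qquad
\Delta(z_1,\dots,z_\ell)=\Pf\Bigl(\frac{z_i-z_j}{z_i+z_j}\Bigr)_{i<j},
\end{equation}
where for odd $\ell$ one appends $\lambda_{\ell+1}=0$ and $z_{\ell+1}=0$.

Let $\cF=\C[[s_1,s_3,\dots]]$, let $\partial_k=\partial/\partial s_k$, and
give $s_k$ the weight $k$. Let $\cF^\vee$ be the space of linear functionals
which involve finitely many Taylor coefficients. It contains
$\epsilon:\tau\mapsto\tau(0)$. The continuous operators on $\cF$ are the
transposes of the linear operators on $\cF^\vee$.

The neutral fermions are realised, up to normalisation, by the modes of
\[
X(z)=e^{\theta(z,\bs)}\exp\Bigl(-2\sum_k\frac{z^{-k}}k\partial_k\Bigr)
=\sum_{n\in\mathbb Z}X_nz^n .
\]
The operator $X_n$ raises the weight by $n$, and
\[
X_mX_n+X_nX_m=2(-1)^m\delta_{m+n,0},\qquad
X(z_1)\cdots X(z_n)1=E(z_1,\dots,z_n;\bs).
\]

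Let $\cH=\C((z^{-1}))$, and let $\cH_n$ consist of the series of degree at
most $n$. The form $(f,g)=[z^0]f(z)g(-z)$ is symmetric. It vanishes if
$\deg f+\deg g<0$, and is non-zero if $\deg f+\deg g=0$. For
$f=\sum f_nz^n\in\cH$ put $X[f]=\sum(-1)^nf_nX_{-n}$. This operator is
continuous, and
\begin{equation}\label{cliff}
X[f]X[g]+X[g]X[f]=2(f,g),\qquad \epsilon X[f]=f_0\,\epsilon\quad(f\in\cH_0).
\end{equation}
For $f\in z\C[z]$ we have $X[f]1=0$ and $X[f]X(w)+X(w)X[f]=2f(w)$. Hence
\begin{equation}\label{remove}
X[f]E(z_1,\dots,z_n;\bs)=2\sum_{i=1}^n(-1)^{i-1}f(z_i)
E(z_1,\dots,z_{i-1},z_{i+1},\dots,z_n;\bs).
\end{equation}
Each Taylor coefficient of \eqref{remove} in $\bs$ is an identity between
rational functions of the $z_i$.

The $Q_\lambda$ form a homogeneous basis of the polynomials in $\bs$. By
\eqref{remove}, the functionals
\[
\epsilon_\lambda=\epsilon X[z^{\lambda_\ell}]\cdots X[z^{\lambda_1}]
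\]
satisfy $\epsilon_\lambda(Q_\mu)=2^{\ell(\lambda)}\delta_{\lambda,\mu}$, so
they form a basis of $\cF^\vee$. It follows that a series annihilated by all
$X[f]$ with $f\in z\C[z]$ is constant. Consequently a continuous operator
which commutes with all $X[f]$ is a scalar.

\subsection{Bilinear identities}

We write $\tau\otimes\tau=\tau(\bs)\tau(\bar\bs)$. For a polynomial $v$ put
\[
Y(z)=X(z)\otimes X(-z),\qquad \Omega_v=[z^0]\,v(z)Y(z),\qquad
\Omega=\Omega_1=\sum_{n}(-1)^nX[z^n]\otimes X[z^{-n}].
\]
A non-zero $\tau\in\cF$ is a \emph{BKP $\tau$-function} if
$\Omega(\tau\otimes\tau)=\tau\otimes\tau$. A non-zero series
$\tau(\bs,\bs^*)$ is a \emph{two-component BKP (2-BKP) $\tau$-function} if
\begin{equation}\label{2bkp}
(\Omega-\Omega^*)(\tau\otimes\tau)=0 .
\end{equation}
Starred operators always act on the starred times. A non-zero series
$F(\bx)$ is a \emph{KdV $\tau$-function} if
\begin{equation}\label{kdv}
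\Res_z\, z^{2j}e^{\theta(z,\bx-\bar\bx)}F(\bx-[z^{-1}])F(\bar\bx+[z^{-1}])\,dz=0,
\qquad j=0,1,2,\dots,
\end{equation}
where the shift $[z^{-1}]$ of the arguments means
$(z^{-1},z^{-3}/3,\dots)$. This is the KP bilinear identity for a function
independent of the even times.

These equations are invariant under translations of the times, and under
multiplication by the exponential of a linear function. A $\tau$-function
\emph{at the point $\ba$} is a formal series in $\bs=\bt-\ba$ which solves
them. For finite $S$, the series \eqref{hyp} is a BKP $\tau$-function in
each set of times \cite{O1}, and a 2-BKP $\tau$-function in both \cite{HLO}.

We call a continuous invertible linear operator $\cD$ on $\cF$ a
\emph{BKP transformation} if $\epsilon\cD=\epsilon$ and $\cD\otimes\cD$
commutes with $\Omega$. Such an operator permutes the BKP $\tau$-functions.
If $\cD^*$ is a second one, acting on $\bs^*$, then $\cD\cD^*$ permutes the
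2-BKP $\tau$-functions.

\subsection{Additional symmetries}

Let $A$ be a skew operator on $\cH$, so that $(Af,g)=-(f,Ag)$. A continuous
operator $\hat A$ on $\cF$ \emph{represents} $A$ if
\begin{equation}\label{rep}
[X[f],\hat A]=X[Af],\qquad f\in\cH .
\end{equation}
This determines $\hat A$ up to an additive constant. For an odd polynomial
$v=\sum v_kz^k$, multiplication by $v$ is represented by
$\partial_v=\sum v_k\partial_k$.

Put $D=z\,d/dz$. Every skew differential operator
\begin{equation}\label{A}
A=\sum_{j=0}^Mb_j(z)D^j,\qquad b_j\in\C[z,z^{-1}],\quad b_M\ne0,
\end{equation}
is represented by a normally ordered quadratic expression in the $X_n$.
These expressions generate the additional symmetries of the hierarchy
\cite{OS,vdL}. For them, \eqref{rep} reads $[X(z),\hat A]=-AX(z)$.

Now move the origin to a point $\ba$ of degree $d$, and put
\[
\gamma(z)=e^{\theta(z,\ba)},\qquad V(z)=\frac{z\gamma'(z)}{\gamma(z)}=\sum_kka_kz^k,
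\qquad P=\gamma^{-1}D\gamma=D+V .
\]
The vertex operator in the variables $\bt=\ba+\bs$ is $\gamma(z)X(z)$. Thus,
in the variables $\bs$, the same additional symmetry represents
$A_\ba=\sum_jb_j(z)P^j$.

The symmetry attached to $D^k$, for odd $k$, is the operator $W_k$ given on
polynomials by
\[
W_kQ_\lambda(\bt)=(\lambda_1^k+\lambda_2^k+\cdots)\,Q_\lambda(\bt).
\]
In particular, $W_1=\sum kt_k\,\partial/\partial t_k$ is the Euler operator.
Applying $\exp(\sum u_kW_k)$ to \eqref{hyp} replaces $\xi_m$ by
$\xi_m+\sum u_km^k$. These are the dual flows of \cite{NO}.

\section{Main results}

\subsection{Soliton $\tau$-functions}

Let $B=(b_{ij})_{0\le i,j\le N}$ be a skew-symmetric matrix, and let
$p_1,\dots,p_N$ satisfy $p_i+p_j\ne0$ for all $i,j$. We list a subset
$J\subset\{1,\dots,N\}$ in decreasing order, and write $\Delta_J(p)$ for
$\Delta$ of the corresponding momenta. Let $\Pf_J(B)$ be the pfaffian minor
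on $J$, with the index $0$ appended if $|J|$ is odd. The BKP soliton
$\tau$-function with these data is
\begin{equation}\label{solB}
\sum_J2^{-|J|}\Pf_J(B)\,\Delta_J(p)\prod_{i\in J}e^{\eta_i},
\qquad \eta_i=\theta(p_i,\bs).
\end{equation}
The $N$-soliton $\tau$-functions of KdV and of the one-dimensional Toda
lattice both have the form
\begin{equation}\label{solK}
\sum_J2^{-|J|}\Delta_J(\kappa)^2\prod_{i\in J}e^{\eta_i},
\end{equation}
where the phases $\eta_i$ are affine functions of the times \cite{NO}. For
KdV one has $\kappa_i=p_i$. For the Toda lattice, where the condition on the
momenta is $p_ip_j\ne1$, one has $\kappa_i=(p_i-1)/(p_i+1)$, so that
$(\kappa_i-\kappa_j)/(\kappa_i+\kappa_j)=(p_i-p_j)/(p_ip_j-1)$.

\subsection{Three lemmas}

The first lemma is a version of the usual lifting of orthogonal maps to
spinors. Call a linear map $U:\cH\to\cH$ \emph{admissible} if it preserves
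degrees and the form, and $U1=1+O(z^{-1})$. Such a map is triangular, and
hence bijective.

\begin{Lemma}\label{L1}
For each admissible $U$ there is a BKP transformation $\cD$ such that
\begin{equation}\label{inter}
X[f]\,\cD=\cD\,X[Uf],\qquad f\in\cH .
\end{equation}
\end{Lemma}

\begin{proof}
Let $C$ be the Clifford algebra of $\cH$, with relations $fg+gf=2(f,g)$. Let
$I$ be the right ideal generated by the elements $f-f_0$ with $f\in\cH_0$,
where $f_0$ is regarded as a scalar. By \eqref{cliff}, acting on $\epsilon$
gives a map $C/I\to\cF^\vee$.

We have $\cH=\cH_0\oplus z\C[z]$. Moving the factors from $\cH_0$ to the
left shows that $C/I$ is spanned by the Clifford products of increasing
positive powers of $z$. These are sent to the basis $\epsilon_\lambda$, so
$C/I\cong\cF^\vee$.

The automorphism of $C$ induced by $U$ preserves $I$, because
$U\cH_0=\cH_0$ and $(Uf)_0=f_0$ on $\cH_0$. It therefore gives a bijection
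$u$ of $\cF^\vee$ with
\[
u(\epsilon)=\epsilon,\qquad u(\alpha X[f])=u(\alpha)X[Uf].
\]
Its transpose $\cD$ satisfies $\epsilon\cD=\epsilon$ and \eqref{inter}.

Let $\alpha,\beta\in\cF^\vee$. Choose $n$ so large that $X[f]$ annihilates
$\alpha,\beta,u(\alpha),u(\beta)$ for all $f\in\cH_{-n-1}$. The form is
non-degenerate on the finite-dimensional space $\cH_n/\cH_{-n-1}$. For any
dual bases $e_i,e^i$ of this space,
\[
(\alpha\otimes\beta)\,\Omega=\sum_i\alpha X[e_i]\otimes\beta X[e^i],
\]
and likewise for $u(\alpha),u(\beta)$. Since $Ue_i,Ue^i$ are again dual
bases, $u\otimes u$ maps $(\alpha\otimes\beta)\Omega$ to
$(u(\alpha)\otimes u(\beta))\Omega$. Thus $\cD\otimes\cD$ commutes with
$\Omega$.
\end{proof}

The second lemma extends the shifted hook formula for
$Q_\lambda(\bt_\infty)$ to any point $\ba$ of degree $d$. For $m\ge1$ and a
power series $f$ in $z$, put $L_m(f)=[z^m]\gamma f$. Since
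$\gamma Pf=D(\gamma f)$,
\begin{equation}\label{eig}
L_m(Pf)=mL_m(f),\qquad\text{and in particular}\qquad L_m(V-m)=0 .
\end{equation}
Let $h$ be holomorphic near the roots of $V-m$. Let $\bar h$ be the
polynomial of degree less than $d$ which interpolates $h$ at these roots,
counted with multiplicity. Define $\mu_m(h)=L_m(\bar h)$. This is a linear
combination of values and derivatives of $h$ at the roots. From the
definition and \eqref{eig},
\begin{equation}\label{mu}
\mu_m(Vh)=m\,\mu_m(h),\qquad
\mu_m(f)=L_m(f)\quad\text{for polynomials $f$ of degree at most $d$}.
\end{equation}
If the roots are simple, then
\begin{equation}\label{c}
\mu_m(h)=\sum_{V(p)=m}c(p)h(p),\qquad
c(p)=\frac1{V'(p)}\sum_{k=1}^m\frac{k\,q_{m-k}(\ba)}{p^{k+1}} .
\end{equation}
Indeed, put $f=(z-p)^{-1}=-\sum_{k\ge0}z^kp^{-k-1}$. Lagrange's formula and
\eqref{eig} give $V'(p)c(p)=L_m((V-m)f)=-L_m(Df)$.

For a strict partition $\lambda$, let $\mu_\lambda$ be the functional which
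applies $\mu_{\lambda_i}$ in the $i$th variable.

\begin{Lemma}\label{L2}
For every strict partition $\lambda$ we have
$Q_\lambda(\ba)=\mu_\lambda(\Delta)$.
\end{Lemma}

\begin{proof}
Let $m,n\ge1$. If $V(p)=m$ and $V(p')=n$, then $p+p'\neq0$, because $V$ is
odd. So $\mu_\lambda(\Delta)$ is defined. Also
\[
K(z,w)=\frac{z-w}{z+w}\,\bigl(V(z)+V(w)\bigr)
\]
is a polynomial of degree at most $d$ in each variable. Applying
$z\partial_z+w\partial_w$ to $E(z,w;\ba)$ gives $K(z,w)\gamma(z)\gamma(w)$.
Therefore, by \eqref{mu},
\[
(m+n)\,q_{m,n}(\ba)=(L_m\otimes L_n)(K)=(\mu_m\otimes\mu_n)(K)
=(m+n)\,(\mu_m\otimes\mu_n)\Bigl(\frac{z-w}{z+w}\Bigr).
\]
Moreover $q_{m,0}(\ba)=\mu_m(1)$. Now expand the second pfaffian in
\eqref{pf}. In each term, every variable occurs in just one factor. Applying
$\mu_\lambda$ therefore gives the first pfaffian.
\end{proof}

The third lemma shows that suitably spaced two-row $Q$-functions obey no
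relations.

\begin{Lemma}\label{L3}
Put $m_i=4Ni$ for $0\le i\le N$. For any numbers $b_{ij}$,
$0\le j<i\le N$, there is a point $\bt$, with $t_k=0$ for $k>4N^2$, such
that $q_{m_i,m_j}(\bt)=b_{ij}$ for all $j<i$.
\end{Lemma}

\begin{proof}
The generating function gives
\[
\partial q_{m,n}/\partial t_k=q_{m-k,n}+q_{m,n-k},
\qquad q_{m,n}=0\quad(n<0).
\]
The difference $E(z,w;\bt)-\Delta(z,w)$ is a power series in $z$ and $w$,
so $q_{m,n}=2(-1)^n\delta_{m+n,0}$ for $m<0$. Hence
\begin{equation}\label{high}
\partial q_{m,n}/\partial t_k=2(-1)^n\delta_{k,m+n},\qquad k>\max(m,n).
\end{equation}

Let $\Lambda=\{1,3,\dots,2N-1\}$. The odd integers between $m_i$ and
$m_{i+1}$ form two consecutive blocks, $m_i+\Lambda$ and $m_{i+1}-\Lambda$.
For $i=0,\dots,N-1$ in turn we fix the times in these two blocks.

For $k\in\Lambda$, the polynomial $q_{k,m_i}$ has weight $m_i+k$. It
contains $t_{m_i+k}$ with coefficient $1$ if $i=0$, and with coefficient $2$
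if $i>0$. We can thus choose the times of the first block, in increasing
order, so that
\[
q_{k,m_i}=\delta_{k,2i+1},\qquad k\in\Lambda .
\]
Later choices do not change these values.

Next let $j\le i$. Since $m_{i+1}+m_j$ is even, \eqref{high} shows that
$q_{m_{i+1},m_j}$ does not involve the times with index above $m_{i+1}$. For
the times of the second block we have
\[
\frac{\partial q_{m_{i+1},m_j}}{\partial t_{m_{i+1}-k}}=q_{k,m_j}=\delta_{k,2j+1},
\qquad k\in\Lambda .
\]
So $q_{m_{i+1},m_j}$ equals $t_{m_{i+1}-2j-1}$ plus a number which is
already fixed. We choose this time so that the value is $b_{i+1,j}$, and set
the unused times to zero.
\end{proof}

\subsection{The dual hierarchy of an additional symmetry}

\begin{Theorem}\label{T1}
Let $A$ be a skew operator on $\cH$ which raises the degree of every
non-zero series by exactly $\nu>0$. Then $\nu$ is odd, and there is a BKP
transformation $\cD$ such that
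\[
\cD^{-1}\partial_{k\nu}\,\cD\quad\text{represents}\quad A^k,\qquad k=1,3,5,\dots.
\]
For every additional symmetry \eqref{A} with $M\geq1$, the hypothesis holds
for $A_\ba$ at all points $\ba$ of sufficiently large degree.
\end{Theorem}

\begin{proof}
If $\nu$ were even, then $(Az^{-\nu/2},z^{-\nu/2})\ne0$, which is impossible
for a skew operator. So $\nu$ is odd. The operator $A$ is bijective by
triangularity. Define a map $U_0$ on monomials by
\[
U_0z^{j\nu+r}=A^jz^r,\qquad j\in\mathbb Z,\quad |r|<\nu/2,
\]
and extend it termwise to $\cH$. It preserves degrees, $U_01=1$, and
$AU_0=U_0z^\nu$.

Let $U_0^\dagger$ be the adjoint of $U_0$ for the form, and put
$G=U_0^\dagger U_0$. This operator is self-adjoint and does not raise
degrees. It commutes with $z^\nu$, since $U_0^\dagger A=z^\nu U_0^\dagger$.
For $n=j\nu+r$,
\[
(Gz^n,z^{-n})=(A^jz^r,A^{-j}z^{-r})=(-1)^{j+r}=(z^n,z^{-n}).
\]
So $G-1$ lowers degrees, and the binomial series for $G^{-1/2}$ converges on
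$\cH$. Its sum is self-adjoint and commutes with $z^\nu$. Hence
$U=U_0G^{-1/2}$ is admissible, and $AU=Uz^\nu$.

Let $\cD$ be given by Lemma~\ref{L1}. By \eqref{inter},
\[
[X[Uf],\cD^{-1}\partial_{k\nu}\cD]=\cD^{-1}[X[f],\partial_{k\nu}]\cD
=X[Uz^{k\nu}f]=X[A^kUf],
\]
which is \eqref{rep} for $A^k$.

Finally, at a point of degree $d$, a non-zero term $b_jP^j$ raises degrees
by exactly $\deg b_j+jd$. For large $d$ this number is positive for $j=M$,
and larger than it is for any $j<M$.
\end{proof}

\begin{Remark}
In particular, the BKP $\tau$-functions at $\ba$ which satisfy one
constraint $\hat A\tau=c\tau$ are carried by an invertible linear map onto
those which satisfy $\partial_\nu\tilde\tau=c'\tilde\tau$. Here $c'-c$
depends only on the normalisation of $\hat A$.
\end{Remark}

\subsection{From rational solutions to solitons}

For the operators $W_k$ the transformation can be written down explicitly,
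at a point of any degree.

\begin{Theorem}\label{T2}
Let $\ba\neq0$ have finitely many non-zero entries, and let
$V(z)=\sum ka_kz^k$. There is a unique continuous linear operator
$\cD=\cD_\ba$ on $\cF$ such that, for all strict partitions $\lambda$,
\begin{equation}\label{main}
\cD\,Q_\lambda(\ba+\bs)=\mu_\lambda\bigl(E(p_1,\dots,p_{\ell(\lambda)};\bs)\bigr).
\end{equation}
It has the following properties.
\begin{itemize}
\item[(a)] It is a BKP transformation. In particular, a series $\tau$ at
$\ba$ is a BKP $\tau$-function if and only if $\cD\tau$ is one.
\item[(b)] The operators $W_k$ extend continuously to series at $\ba$, and
$\cD W_k=\partial_{V^k}\cD$ for all odd $k$.
\item[(c)] Let $S$ be finite, and let
$\tilde\tau(\bs)=\cD\,\tau_S(\bt,\xi,\ba+\bs)$. If
$\theta(z,\bs)=\sum u_kV(z)^k$, a finite sum over odd $k$, then
\[
\tilde\tau(\bs)=\tau_S(\bt,\xi',\ba),\qquad \xi'_m=\xi_m+\sum_ku_km^k .
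\]
If the polynomials $V-m$, $m\in S$, have simple roots, then $\tilde\tau$ is
the soliton $\tau$-function \eqref{solB} whose momenta are these roots. With
$g(p)=c(p)e^{\xi_{V(p)}}$, its matrix is
\[
b_{p,p'}=g(p)g(p')\,q_{V(p),V(p')}(\bt),\qquad b_{p,0}=g(p)\,q_{V(p)}(\bt).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
The $Q_\lambda(\ba+\bs)$ span the polynomials, which are dense in $\cF$.
This gives uniqueness.

Let $d=\deg V$. Both $V$ and $P=D+V$ are skew and raise degrees by exactly
$d$, so both are invertible on $\cH$. The series $V^jz^r$, with
$j\in\mathbb Z$ and $0\le r<d$, include exactly one of each degree. Define
\[
U(V^jz^r)=P^jz^r,
\]
and extend termwise. Then $U$ preserves degrees, $U1=1$, and
$U(z\C[z])\subset z\C[z]$.

We claim that $U$ preserves the form. By skewness it is enough to show that
\[
(P^jf,g)=(V^jf,g)
\]
for all $j\in\mathbb Z$ and all polynomials $f,g$ of degree less than $d$.
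For $j=0$ there is nothing to prove. For $j>0$ both sides vanish, since
$P^jf$ and $V^jf$ lie in $z\C[z]$. For $j<0$ we use
$P^{-1}-V^{-1}=-P^{-1}DV^{-1}$, which gives
\[
\deg(P^jf-V^jf)\le\deg f+(j-1)d<-d .
\]
This difference is therefore orthogonal to $g$. So $U$ is admissible, and
Lemma~\ref{L1} provides a BKP transformation $\cD$.

By \eqref{eig} and \eqref{mu}, we have
$L_m(P^jz^r)=m^jL_m(z^r)=\mu_m(V^jz^r)$ for $j\ge0$ and $0\le r<d$. Hence
\begin{equation}\label{LU}
L_m(Uf)=\mu_m(f),\qquad f\in\C[z].
\end{equation}

We prove \eqref{main} by induction on $\ell(\lambda)$. Let $R_\lambda$ be its
right-hand side, and let $\lambda^{(i)}$ be $\lambda$ with the $i$th part
removed. Take $f\in z\C[z]$. Multiplying \eqref{remove} by
$\prod\gamma(z_i)$ and extracting a coefficient gives the first of the
following identities. Applying $\mu_\lambda$ to \eqref{remove} gives the
second:
\begin{align*}
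X[f]\,Q_\lambda(\ba+\bs)&=2\sum_i(-1)^{i-1}L_{\lambda_i}(f)\,Q_{\lambda^{(i)}}(\ba+\bs),\\
X[f]\,R_\lambda&=2\sum_i(-1)^{i-1}\mu_{\lambda_i}(f)\,R_{\lambda^{(i)}}.
\end{align*}
Use the first identity with $Uf$ in place of $f$. Then \eqref{inter},
\eqref{LU} and the induction hypothesis show that every such $X[f]$
annihilates $\cD Q_\lambda(\ba+\bs)-R_\lambda$. This difference is thus a
constant. Its value at $\bs=0$ is $Q_\lambda(\ba)-\mu_\lambda(\Delta)$, which
is zero by Lemma~\ref{L2}. The argument also covers the empty partition. We
have proved \eqref{main} and (a).

The operator $\partial_{V^k}$ multiplies $E(p_1,\dots,p_\ell;\bs)$ by
$\sum V(p_i)^k$. By \eqref{mu} it multiplies $R_\lambda$ by
$\sum\lambda_i^k$. So the continuous operator $\cD^{-1}\partial_{V^k}\cD$
agrees with $W_k$ on polynomials. This proves (b).

If $\theta(z,\bs)=\sum u_kV(z)^k$, then $e^{\theta(z,\bs)}-e^{\sum u_km^k}$ is
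divisible by $V(z)-m$ as an entire function. Hence, by \eqref{mu} and
Lemma~\ref{L2},
\[
R_\lambda=Q_\lambda(\ba)\prod_i e^{\sum_ku_k\lambda_i^k},
\]
which gives the first part of (c). For the second part, insert \eqref{c} in
\eqref{main} and use \eqref{pf}. This yields the terms of \eqref{solB} in
which the numbers $V(p)$, $p\in J$, are distinct. The other terms vanish,
because their pfaffians have two linearly dependent rows.
\end{proof}

For simple roots, \eqref{main} is formula \eqref{intro}. Multiple roots give
degenerate solitons, with polynomial coefficients. For infinite $S$, part (c)
holds as an identity of formal series in the variables $e^{\xi_m}$.

\begin{Remark}\label{Rinf}
At $\ba=\bt_\infty$ we have $V=z$ and $\mu_m(h)=h(m)/m!$. Part (c) is then
Theorem~1 of \cite{NO}, with momenta $p_m=m$. Part (b) says that, for an
arbitrary series $\tau$ at $\bt_\infty$,
\[
(\cD\tau)(\bs)=\Bigl(e^{\sum s_kW_k}\tau\Bigr)(\bt_\infty),
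\qquad (\cD\tau)(x,0,0,\dots)=\tau(e^x,0,0,\dots).
\]
So the duality extends the substitution $t_1=e^x$ to the whole hierarchy.
\end{Remark}

\begin{Remark}
The hypothesis on $\ba$ is necessary for (b). If infinitely many $a_k$ are
non-zero, then $\epsilon W_1=\sum ka_k\epsilon\partial_k$ is not in
$\cF^\vee$, so $W_1$ has no continuous extension. If $\ba=0$, then $W_1$ is
neither surjective nor a scalar. It is therefore not conjugate to any
operator $\partial_v+\mathrm{const}$.
\end{Remark}

\subsection{Homogeneous $\tau$-functions and the KdV hierarchy}

Call a 2-BKP $\tau$-function at $(\ba,\ba^*)$ \emph{homogeneous} if
$(W_1-W_1^*)\tau=c_1\tau$ for some constant $c_1$. The polynomials
\eqref{hyp} are examples.

\begin{Theorem}\label{T3}
Let $\ba$ and $\ba^*$ be non-zero points with finitely many non-zero
entries. Let $V,V^*$ and $\cD,\cD^*$ be the corresponding polynomials and
transformations of Theorem~\ref{T2}.
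\begin{itemize}
\item[(a)] A homogeneous 2-BKP $\tau$-function at $(\ba,\ba^*)$ satisfies
$(W_k-W_k^*)\tau=c_k\tau$ for all odd $k$, with constants $c_k$. The map
$\tau\mapsto\tilde\tau=\cD\cD^*\tau$ is a bijection from these
$\tau$-functions onto the 2-BKP $\tau$-functions which satisfy, for some
constants $c_k$, the reduction conditions
\begin{equation}\label{red}
\bigl(\partial_{V^k}-\partial^*_{(V^*)^k}\bigr)\tilde\tau=c_k\tilde\tau,
\qquad k=1,3,5,\dots.
\end{equation}
\item[(b)] For $\ba=\ba^*=\bt_\infty$, the formula
\begin{equation}\label{KdVform}
(\cD\cD^*\tau)(\bs,\bs^*)=e^{\frac12\sum c_k(s_k-s_k^*)}\,
F\Bigl(\frac{\bs+\bs^*}2\Bigr)
\end{equation}
is a bijection between homogeneous 2-BKP $\tau$-functions $\tau$ and pairs
consisting of an arbitrary sequence $(c_1,c_3,\dots)$ and an arbitrary KdV
$\tau$-function $F$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Put $T_k=\partial_{V^k}-\partial^*_{(V^*)^k}$. By Theorem~\ref{T2}, the
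map $\cD\cD^*$ permutes the 2-BKP $\tau$-functions and conjugates
$W_k-W_k^*$ to $T_k$. It remains to show that a 2-BKP $\tau$-function
$\tilde\tau$ which is an eigenvector of $T_1$ is an eigenvector of every
$T_k$.

For an odd polynomial $v$ and any polynomial $h$, we have
\begin{equation}\label{comm}
[\partial_v\otimes1,\Omega_h]=\Omega_{vh},\qquad
[\Omega,\Omega_v]=-8\,(\partial_v\otimes1-1\otimes\partial_v).
\end{equation}
The first relation follows from $[\partial_k,X(z)]=z^kX(z)$. The second is
one of the relations of Lepowsky and Wilson \cite{LW}, and we recall its
derivation. Let colons mean that derivatives are placed on the right. Then
$Y(z)Y(w)=\Delta(z,w)^2:\!Y(z)Y(w)\!:$, and so
\[
[Y(z),Y(w)]=4\sum_{n\in\mathbb Z}n\Bigl(-\frac wz\Bigr)^n:\!Y(z)Y(w)\!:\,.
\]
The coefficient of $z^0$ on the right is the value of
$4z\partial_z:\!Y(z)Y(w)\!:$ at $z=-w$. Hence
\[
[\Omega,Y(w)]=-4\sum_kk(s_k-\bar s_k)w^k
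-8\sum_k(\partial_k\otimes1-1\otimes\partial_k)w^{-k},
\]
which gives the second relation.

The vector $\tilde\tau\otimes\tilde\tau$ is an eigenvector of $T_1\otimes1$
and is annihilated by $\Omega-\Omega^*$. Commute $T_1\otimes1$ with
$\Omega-\Omega^*$ an odd number $k$ of times. By \eqref{comm}, the vector is
annihilated by $\Omega_{V^k}+\Omega^*_{(V^*)^k}$. It is then also annihilated
by
\[
\bigl[\Omega-\Omega^*,\ \Omega_{V^k}+\Omega^*_{(V^*)^k}\bigr]
=-8\,(T_k\otimes1-1\otimes T_k).
\]
Thus $T_k\tilde\tau\otimes\tilde\tau=\tilde\tau\otimes T_k\tilde\tau$. Since
$\tilde\tau\ne0$, the series $T_k\tilde\tau$ is a constant multiple of
$\tilde\tau$.

(b) Here $T_k=\partial_k-\partial_k^*$. So \eqref{red} says exactly that
$\tilde\tau$ has the form \eqref{KdVform} for a unique series $F$. The
exponential factor does not affect \eqref{2bkp}, and we omit it. Put
\[
\bx=\tfrac12(\bs+\bs^*),\qquad \bar\bx=\tfrac12(\bar\bs+\bar\bs^*),\qquad
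\by=\tfrac12(\bs-\bs^*-\bar\bs+\bar\bs^*).
\]
These variables are independent, and equation \eqref{2bkp} becomes
\[
[z^0]\ \sinh\theta(z,\by)\;e^{\theta(z,\bx-\bar\bx)}
F(\bx-[z^{-1}])F(\bar\bx+[z^{-1}])=0 .
\]
The Taylor coefficients of $\sinh\theta(z,\by)$ in $\by$ are multiples of
positive odd powers of $z$, and every such power occurs. The equation is
therefore equivalent to \eqref{kdv}.
\end{proof}

\begin{Remark}
For the series \eqref{hyp} all $c_k$ vanish, and \eqref{main} gives
\[
F(\bx)=\sum_{\lambda\in\DP_S}2^{-\ell(\lambda)}\Delta(\lambda)^2
\prod_i\frac{e^{\xi_{\lambda_i}+2\theta(\lambda_i,\bx)}}{(\lambda_i!)^2}.
\]
These are the KdV solitons with integer momenta of \cite[Theorem 2]{NO}.
Part (b) shows that any other KdV $\tau$-function has the same kind of
representation. This includes the finite-gap $\tau$-functions and the
Kontsevich--Witten series.
\end{Remark}

\begin{Remark}
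A series independent of $\bs^*$ solves \eqref{2bkp} exactly when it solves
the BKP identity. Also $\cD^*1=1$ and $W_k^*1=0$. So (a) describes the
self-similar BKP $\tau$-functions, those with $W_1\tau=c_1\tau$, as well. At
$\ba=(0,\frac13,0,\dots)$ we have $V=z^3$. Up to exponential factors, their
duals are then all the BKP $\tau$-functions independent of
$s_3,s_9,s_{15},\dots$. These are the $\tau$-functions of the Sawada--Kotera
hierarchy \cite{DJKM2}.
\end{Remark}

\subsection{From solitons to rational solutions}

\begin{Theorem}\label{T4}
Let $S=\{4N,8N,\dots,4N^2\}$.
\begin{itemize}
\item[(a)] Every BKP soliton $\tau$-function \eqref{solB}, with arbitrary
momenta $p_1,\dots,p_N$ and an arbitrary matrix $B$, equals
$\tau_S(\bt,\xi,\bt^*)$ with $\xi_{4Ni}=\eta_i$. Here $\bt$ depends only on
$B$, and $\bt^*$ depends only on the momenta.
\item[(b)] Every $N$-soliton $\tau$-function \eqref{solK} of KdV or of the
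Toda lattice equals $\tau_S(\bt^*,\xi,\bt^*)$ with $\xi_{4Ni}=\eta_i$, where
$\bt^*$ depends only on the momenta.
\item[(c)] Suppose that a set $\{m_1<\dots<m_N\}$ can replace $S$ in (a),
even if $\bt,\bt^*$ may depend on all the data and constants may be added to
the $\xi_{m_i}$. Then $m_N\ge N(N-1)/4$.
\end{itemize}
\end{Theorem}

\begin{proof}
Put $p_0=0$. By Lemma~\ref{L3}, choose $\bt$ and $\bt^*$ so that
\[
q_{4Ni,4Nj}(\bt)=b_{ij},\qquad q_{4Ni,4Nj}(\bt^*)=\frac{p_i-p_j}{p_i+p_j},
\qquad 0\le j<i\le N .
\]
Let $\lambda$ have the parts $4Ni$, $i\in J$. By \eqref{pf},
$Q_\lambda(\bt)=\Pf_J(B)$ and $Q_\lambda(\bt^*)=\Delta_J(p)$. So \eqref{hyp}
and \eqref{solB} agree term by term, which proves (a). The same choice of
$\bt^*$, with $\kappa$ in place of $p$, proves (b).

For (c), take $p_i=2^i$, so that the exponentials in \eqref{solB} are
linearly independent, and take all $b_{i0}=1$. Comparing the terms with
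$|J|\le2$ gives
\[
\frac{q_{m_i,m_j}(\bt)\,q_{m_i,m_j}(\bt^*)}
{q_{m_i}(\bt)q_{m_j}(\bt)\,q_{m_i}(\bt^*)q_{m_j}(\bt^*)}
=b_{ij}\,\frac{p_i-p_j}{p_i+p_j},\qquad 1\le j<i\le N .
\]
The right-hand sides range over all of $\C^{N(N-1)/2}$. The left-hand sides
are rational functions of the $2m_N$ variables $t_k,t_k^*$ with odd
$k<2m_N$. Hence $2m_N\ge N(N-1)/2$.
\end{proof}

\section{Discussion}

We close with the limits of these results and some questions.

(1) For general $\tau$-functions, Theorems~\ref{T1}--\ref{T3} concern formal
power series. The images of polynomials in Theorem~\ref{T2}, and the series
in Theorem~\ref{T4}, are finite sums. We have not determined which other
convergent $\tau$-functions have convergent duals.

(2) The $q$-analogue of $\bt_\infty$ used in \cite{NO} has infinitely many
non-zero times, so Theorems~\ref{T2} and~\ref{T3} do not apply to it.
Theorem~\ref{T4} covers all the Toda solitons \eqref{solK}. It is natural to
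ask for a version of Theorem~\ref{T3}(b) for all Toda $\tau$-functions, in
which Taylor coefficients are replaced by values on a lattice of Miwa shifts.

(3) The series \eqref{hyp} with $\xi_m=\sum u_km^k$ generates double spin
Hurwitz numbers with completed cycles \cite{MMNO}. Keeping finitely many
times $t_k,t_k^*$ amounts to bounding the parts of the two ramification
profiles. By Theorems~\ref{T2} and~\ref{T3}, the variables $u_k$ are then
flows of the reduced hierarchy \eqref{red}, whatever the bounds are. This may
be useful for the asymptotic problems raised in \cite{NO}.

\end{document}
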